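\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pab}[1]{p_{#1}^{\ast\mathrm{ab}}}
\newcommand{\Lab}[1]{\mathcal{L}_{#1}^{\mathrm{ab}}}

\begin{document}
\title[The exact minimum of Abelian maximal pattern complexity]{The exact minimum of Abelian maximal pattern complexity and its extremal words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider aperiodic infinite words over $\ell\geq2$ letters, each of which occurs infinitely often. Zeng, Xue and Zeng showed that the least Abelian maximal pattern complexity of such a word is $\sqrt{2(\ell-1)k}+O_\ell(1)$. We compute this minimum exactly for all $\ell$ and $k$.

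We also prove that a single word attains the minimum for all $k$, and that the words which do so are precisely the separated $(\ell-1)$-interleavings of Abelian pattern Sturmian words. In particular, the complexity at $k$ is at least $m$ whenever $\binom m2\leq(\ell-1)k$. This answers both questions posed by Zeng, Xue and Zeng.
\end{abstract}

\subjclass[2020]{Primary 37B10; Secondary 68R15.}
\keywords{Abelian maximal pattern complexity; infinite words; interleavings; Abelian pattern Sturmian words}
\maketitle

\section{Introduction}

Symbolic systems of zero entropy are commonly compared by means of complexity functions. For each such function one would like to know how small it can be on an aperiodic word, and which words are extremal. Let $\A$ be a finite alphabet and $\N=\{0,1,2,\ldots\}$. A word $\alpha\in\A^{\N}$ is \emph{aperiodic} if it is not eventually periodic, and \emph{recurrent} if each of its factors occurs infinitely often. By the theorem of Morse and Hedlund \cite{MH1940}, an aperiodic word has at least $k+1$ factors of length $k$, and the extremal words are the Sturmian words.

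Kamae and Zamboni \cite{KZ2002} replaced intervals by arbitrary finite sets. A \emph{$k$-pattern} is a set $S=\{p_1<\cdots<p_k\}\subset\N$, and the \emph{$S$-factors} of $\alpha$ are the words $\alpha[z+S]=\alpha_{z+p_1}\cdots\alpha_{z+p_k}$ with $z\in\N$. The \emph{maximal pattern complexity} $p^\ast_\alpha(k)$ is the largest number of $S$-factors over all $k$-patterns $S$. Its minimum over aperiodic words is $2k$ \cite{KZ2002}. See \cite{LPS} for the structure of the extremal words.

For $\ell\geq2$, denote by $\mathcal A_\ell$ the class of aperiodic words on $\ell$ letters in which all letters occur infinitely often. Schlortt \cite{Schlortt} proved that the minimum of $p^\ast_\alpha(k)$ on $\mathcal A_\ell$ is $2k+\ell-2$, and that the extremal words are obtained by interleaving a binary word with constant ones. Following \cite{ZXZ}, we call $\alpha$ a \emph{separated $g$-interleaving} of $x$ if one of the words $(\alpha_{j+gi})_{i\geq0}$, $0\leq j<g$, equals $x$, and the others are constant, with distinct letters that do not occur in $x$.

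The Abelian version is due to Kamae, Widmer and Zamboni \cite{KWZ2015}. The \emph{Parikh vector} of a finite word records how often each letter occurs in it. Let $p^{\mathrm{ab}}_\alpha(S)$ be the number of Parikh vectors of $S$-factors of $\alpha$. The \emph{Abelian maximal pattern complexity} $\pab\alpha(k)$ is the maximum of $p^{\mathrm{ab}}_\alpha(S)$ over all $k$-patterns. It equals $k+1$ for recurrent aperiodic binary words \cite{KWZ2015}, but can be much smaller without recurrence. Put
\[
\Lab\ell(k):=\min_{\alpha\in\mathcal A_\ell}\pab\alpha(k),\qquad
f(k):=\min\Big\{m\geq1:\binom m2\geq k\Big\}\quad(k\geq0).
\]
A word $x$ with $\pab x(k)=f(k)$ for all $k\geq1$ is called \emph{Abelian pattern Sturmian}. Zeng, Xue and Zeng recently proved the following.

\begin{theorem}[{\cite[Theorems 1, 3, 4, 5 and 7.17, Corollary 5.8, Lemma 6.5]{ZXZ}}]\label{thm:ZXZ}
\leavevmode
\begin{enumerate}
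\item A recurrent aperiodic word $y$ using exactly $\ell$ letters satisfies $\pab y(k)\geq k+\ell-1$ for all $k$.
\item One has $\Lab2=f$. Up to renaming letters, the Abelian pattern Sturmian words are the characteristic words of the infinite sets $E\subset\N$ for which the bipartite graph on two copies of $\N$, with $r$ joined to $s$ when $r+s\in E$, is a forest. An example is $E=\{3^j:j\geq0\}$. These words are aperiodic and have arbitrarily long constant factors.
\item If $\binom m2\leq(\ell-1)(k-\ell+2)$, then $\Lab\ell(k)\geq m$. Moreover, $\Lab\ell(k)=\sqrt{2(\ell-1)k}+O_\ell(1)$.
\end{enumerate}
\end{theorem}

They asked whether $k-\ell+2$ can be replaced by $k$ in (3). They also asked for the value of $\Lab\ell(k)$ when $\ell\geq3$, and whether one word attains it for all $k$ \cite[Questions 7.20 and 7.21]{ZXZ}.

\medskip\noindent\textbf{Main results.} Throughout the paper, $g:=\ell-1$. For $N\geq1$ and $k\geq0$, define
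\[
F_N(k):=\max\{f(k_1)+\cdots+f(k_N):k_i\in\N,\ k_1+\cdots+k_N=k\}.
\]
Explicitly, $F_g(k)=k+g$ for $k\leq2g$, and
\[
F_g(k)=g\mu+\left\lfloor\frac{k-g-g\binom{\mu-1}2}{\mu-1}\right\rfloor
\quad\text{for }k\geq g,\text{ where }\mu=f(\lfloor k/g\rfloor).
\]
We call $k$ \emph{exceptional} if $g\geq2$ and $k=g\big(1+\binom j2\big)$ for some $j\geq2$. Thus the exceptional values are $2g,4g,7g,11g,\ldots$.

\begin{maintheorem}\label{thm:exact}
For all $\ell\geq2$ and $k\geq1$,
\[
\Lab\ell(k)=\begin{cases}F_{\ell-1}(k)-1,&\text{if $k$ is exceptional},\\ F_{\ell-1}(k),&\text{otherwise}.\end{cases}
\]
\end{maintheorem}

For instance, the sequence $\Lab3(k)$ begins $3,4,5,5,6,7,7,7,8,8,9,9$. Our second result identifies the extremal words. By Theorem \ref{thm:ZXZ}(2), they exist for every $\ell$.

\begin{maintheorem}\label{thm:extremal}
A word $\alpha\in\mathcal A_\ell$ satisfies $\pab\alpha(k)=\Lab\ell(k)$ for all $k\geq1$ if and only if it is a separated $(\ell-1)$-interleaving of an Abelian pattern Sturmian word.
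\end{maintheorem}

The formula also settles the first of the two questions, and shows exactly how far the bound in Theorem \ref{thm:ZXZ}(1) survives without recurrence.

\begin{maintheorem}\label{thm:consequences}
Let $\alpha\in\mathcal A_\ell$ and $m,k\geq1$.
\begin{enumerate}
\item If $\binom m2\leq(\ell-1)k$, then $\pab\alpha(k)\geq m$.
\item If $k\leq2\ell-3$, then $\pab\alpha(k)\geq k+\ell-1$. For $\ell\geq3$, one has $\Lab\ell(k)<k+\ell-1$ for all larger $k$.
\end{enumerate}
\end{maintheorem}

The interleaved words already give the upper bound in \cite{ZXZ}. We also take from that paper the plan of comparing $\alpha$ with a periodic word, grouping starting positions by residue, and separating the members of a group by coordinates at which only one of them sees a defect. Two further steps make the count exact. First, either the complexity is at least $k+\ell-1$, or the defects satisfy a double limit condition and can be arranged along forests. Second, we keep different groups apart by parity and polynomial arguments. In \cite{ZXZ} this costs up to $\ell-2$ extra coordinates.

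Section \ref{sec:prelim} contains notation and arithmetic preliminaries. Section \ref{sec:linear} gives two criteria for a linear lower bound. Section \ref{sec:forest} reduces the remaining case to a problem about one periodic word, which is solved in Section \ref{sec:periodic}. The main theorems are proved in Section \ref{sec:main}.

\section{Definitions and preliminaries}\label{sec:prelim}

We write $\mathcal O(\alpha)$ for the orbit closure of $\alpha$ under the shift $\mathsf T$, and $\A_y$ for the set of letters of a word $y$. The Parikh vector of a letter $x$ is $\e_x$. Starting positions $z$ are called \emph{rows}, and elements $p$ of a pattern are called \emph{columns}. The row $z$ \emph{reads} the letter $\alpha_{z+p}$ in the column $p$, and its \emph{vector} is the Parikh vector of $\alpha[z+S]$. We put $\Z_q=\Z/q\Z$. For $w\in\mathbb R^{\Z_q}$ we write $|w|=\sum_sw_s$, and $\delta_s$ is the unit vector at $s$.

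As in \cite{ZXZ}, let $\kappa(1)=0$ and $\kappa(\mu)=1+\binom{\mu-1}2$ for $\mu\geq2$. Then $f(k)\geq\mu$ if and only if $k\geq\kappa(\mu)$. The increments $\kappa(\mu+1)-\kappa(\mu)=\max\{1,\mu-1\}$ are nondecreasing. Hence, among positive integers $m_1,\ldots,m_N$ with sum $m$, the sum $\sum_i\kappa(m_i)$ is smallest when the $m_i$ differ by at most one. We call the corresponding numbers $\kappa(m_i)$ the \emph{balanced budgets} for $m$. Their sum $K_N(m)$ satisfies
\begin{equation}\label{eq:K}
K_N(m)=\sum_{t=N}^{m-1}\max\{1,\lfloor t/N\rfloor-1\},\qquad F_N(k)=\max\{m:K_N(m)\leq k\}.
\end{equation}
This gives the explicit form of $F_g$ stated above, as well as
\[
F_N(k)\leq k+N,\qquad F_N(k+1)\leq F_N(k)+1.
\]
It also shows that $F_N(k)=\Phi_N(k)$ for $k\leq4N+2$, where
\[
\Phi_N(k):=\min\{k+N,\ 2N+\lfloor k/2\rfloor,\ 4N\},
\]
and that $F_N(k)\geq4N+1$ for $k\geq4N+3$. The exceptional values are the numbers $g\kappa(\mu)=K_g(g\mu)$ with $g\geq2$ and $\mu\geq3$.

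Since $f(0)=1$, $f(2)=3$ and $f(4)=4$, we have the following.

\begin{lemma}\label{lem:even}
Every even $k\geq0$ is a sum of even numbers $k_1,\ldots,k_N\geq0$ with $\sum_if(k_i)\geq\Phi_N(k)$. If $k\leq2N$, they may be taken in $\{0,2\}$.
\end{lemma}

\section{Linear lower bounds}\label{sec:linear}

From here to the end of Section \ref{sec:periodic}, we fix $\alpha\in\mathcal A_\ell$ with alphabet $\A$.

\begin{lemma}\label{lem:letters}
Suppose that $\alpha$ has arbitrarily long factors over $B\subset\A$. For every pattern $S$, at least $\ell-\sharp B$ Parikh vectors of $S$-factors are not supported on $B$.
\end{lemma}

\begin{proof}
Assume $B\neq\A$. Take a factor over $B$ of length greater than $\max S$, and let $x=\alpha_y$ be the first letter outside $B$ after it. The row $y-\max S$ reads $x$ once, and otherwise only letters of $B$. Replace $B$ by $B\cup\{x\}$ and repeat. Each vector obtained involves a letter absent from all the earlier ones.
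\end{proof}

A minimal subset of $\mathcal O(\alpha)$ is a periodic orbit or consists of recurrent aperiodic words. Suppose that $\mathcal O(\alpha)$ contains a word of period $T$. Infinitely many of its prefixes occur in $\alpha$ at positions in one class modulo $T$. So there is a $T$-periodic word $\gamma\in\A^{\Z}$ such that the \emph{defect set}
\[
D:=\{y\in\N:\alpha_y\neq\gamma_y\}
\]
misses arbitrarily long intervals of $\N$ (cf.\ \cite[Lemma 5.1]{ZXZ}). The set $D$ is infinite, because $\alpha$ is aperiodic.

A \emph{ladder of height $N$} in a set $E\subset\Z$ consists of integers $z_1,\ldots,z_N$ and $p_1,\ldots,p_N$ such that
\[
z_i+p_j\in E\quad(i<j),\qquad z_i+p_j\notin E\quad(i>j).
\]
We call $D$ \emph{stable} if its ladders with all $z_i,p_j\geq0$ have bounded height.

\begin{proposition}\label{prop:linear}
One has $\pab\alpha(k)\geq k+g$ for all $k$ in each of the following cases.
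\begin{enumerate}
\item $\mathcal O(\alpha)$ contains a recurrent aperiodic word.
\item $\mathcal O(\alpha)$ contains a periodic word, and $D$ is not stable.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:letters}, it suffices to find a set $B$ as in that lemma and a $k$-pattern with $k+\sharp B-1$ vectors supported on $B$. In case (1), take $B=\A_y$ for the given word $y$, and apply Theorem \ref{thm:ZXZ}(1). Every $S$-factor of $y$ is an $S$-factor of $\alpha$.

In case (2), Ramsey's theorem gives a nonnegative ladder of height $2k+1$ in which the $z_i$ are congruent modulo $T$, the $p_j$ are congruent modulo $T$, and $\alpha_{z_i+p_j}$ is the same letter $x$ for all $i<j$. For $i>j$, the letter $\alpha_{z_i+p_j}$ equals $x':=\gamma_{z_1+p_1}\neq x$. The set $S=\{p_2,p_4,\ldots,p_{2k}\}$ has $k$ elements, and the rows $z_1,z_3,\ldots,z_{2k+1}$ give all $k+1$ vectors supported on $\{x,x'\}$. Since $S$ lies in one class modulo $T$, a long interval missing $D$ also gives $k\e_{x''}$ for every $x''\in\A_\gamma$. Take $B=\A_\gamma\cup\{x,x'\}$.
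\end{proof}

Since $k+g\geq F_g(k)$, the lower bound in Theorem \ref{thm:exact} remains to be proved only when $\gamma$ exists and $D$ is stable. We assume this in Sections \ref{sec:forest} and \ref{sec:periodic}.

\section{Stable defect sets and forests}\label{sec:forest}

\subsection{Limits of the defect set}

For an ultrafilter $\W$ on $\Z$ and a set $E\subset\Z$, let
\[
\W E:=\{t\in\Z:t+y\in E\text{ for $\W$-almost all }y\}.
\]
Call $\W$ \emph{positive} if it contains every half-line $[N,\infty)$, and \emph{negative} if its reflection $-\W$ is positive. The next lemma is a form of the familiar link between ladders and Grothendieck's double limit condition \cite{Gro,BY}.

\begin{lemma}\label{lem:commute}
Let $\W_r$ be positive. The set $\W_1\cdots\W_rD$ is unchanged by every permutation of the ultrafilters that puts a positive one in the last place.
\end{lemma}

\begin{proof}
Suppose that $t\in\W\W'E$ and $t\notin\W'\W E$. We can choose $y_1,y_1',y_2,y_2',\ldots$ successively so that
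\begin{align*}
t+y_i&\in\W'E,& t+y_i+y_j'&\notin E\quad(j<i),\\
t+y_j'&\notin\W E,& t+y_i+y_j'&\in E\quad(i\leq j).
\end{align*}
Thus $E$ has ladders of every height. They can be taken nonnegative if $\W$ and $\W'$ are positive. Hence $\W\W'D=\W'\W D$ for positive $\W,\W'$. Also $\W\W'E=\W'\W E$ for all $\W,\W'$ if the ladders in $E$ have bounded height.

A ladder in $\W E$ becomes a ladder in $E$ when a suitable $y$ is added to all the $z_i$. If $\W$ is positive, then $y$ can be taken large and shared between the $z_i$ and the $p_j$, making the ladder nonnegative. So the ladders in each set $\W_i\cdots\W_rD$ have bounded height. Therefore the first $r-1$ ultrafilters may be permuted freely, and the last two may be exchanged when both are positive. The claim follows.
\end{proof}

We now fix some positive ultrafilters. For each $r\in\Z_T$, points of class $r$ near the middles of longer and longer intervals missing $D$ give a positive ultrafilter $\V_r$, concentrated on that class, with $\V_rD=\varnothing$. The first elements of $D$ after these intervals give a positive ultrafilter $\U_0$ with $\U_0D\subset\N$. There are letters $a\neq b$ such that $\alpha_y=a$ and $\gamma_y=b$ for $\U_0$-almost all $y$.

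Put $a_0=a$, and let $a_1,\ldots,a_n$ be the letters outside $\A_\gamma\cup\{a\}$, where possibly $n=0$. For $1\leq j\leq n$, choose a positive ultrafilter $\U_j$ concentrated on the occurrences of $a_j$. Each $\U_j$, $0\leq j\leq n$, is concentrated on one class $r_j\in\Z_T$.

If $\W$ is negative, then $\W\U_0D=\varnothing$. Hence Lemma \ref{lem:commute} shows that, for positive $\W_r$,
\begin{equation}\label{eq:empty}
\W_1\cdots\W_rD=\varnothing
\end{equation}
whenever the factors include one of the ultrafilters $\V_{r'}$, or include both $\U_0$ and a negative ultrafilter.

\subsection{Realization of forests}

Consider a finite bipartite forest whose two vertex classes are called rows and columns. Suppose that its edges have labels in $\{0,\ldots,n\}$, and that its vertices have residues in $\Z_T$ which add up to $r_j$ on each edge with label $j$. Such an edge is called a \emph{$j$-edge}.

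\begin{lemma}\label{lem:forest}
There are distinct integers $x_\xi\geq0$, one for each vertex $\xi$ and with the prescribed residues, such that the following hold for every row $\xi$ and column $\zeta$.
\begin{enumerate}
\item If $\xi\zeta$ is a $j$-edge, then $\alpha_{x_\xi+x_\zeta}=a_j$.
\item If $\xi$ and $\zeta$ are in different components, then $x_\xi+x_\zeta\notin D$.
\item If the path from $\xi$ to $\zeta$ has length at least $3$ and traverses some $0$-edge from its row to its column, then $x_\xi+x_\zeta\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root each component at a column, unless it is an isolated row. Order the vertices so that parents precede children, and attach a variable $y_\xi$ to each vertex. For a root with residue $r$, use the ultrafilter $\V_r$ and put $x_\xi=y_\xi$. If $\xi$ is joined to its parent $\xi'$ by a $j$-edge, use $\U_j$ and put $x_\xi=y_\xi-x_{\xi'}$.

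We quantify ``for almost all'' over the variables in this order, with the first variable outermost. Finitely many statements that hold in this sense can be satisfied simultaneously. For almost all choices, the $x_\xi$ are nonnegative and increasing, have the right residues, and satisfy (1).

Fix a row $\xi$ and a column $\zeta$. In $x_\xi+x_\zeta$, the variables of their common ancestors cancel, since $\xi$ and $\zeta$ lie in different vertex classes. What remains is a signed sum of distinct variables. The last of these is $y_\xi$ or $y_\zeta$ and has sign $+$. So $x_\xi+x_\zeta\in D$ holds for almost all choices exactly when $0\in\W_1\cdots\W_rD$. Here the $\W_i$ are the ultrafilters of these variables, reflected when the sign is $-$.

In case (2), the variable of the root of $\zeta$ occurs with sign $+$. In case (3), the variables correspond to the edges of the path, with sign $+$ for edges traversed from a row to a column and sign $-$ for the others. Thus $\U_0$ and a negative ultrafilter both occur. In each case \eqref{eq:empty} applies.
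\end{proof}

\subsection{Reduction to a periodic word}

Let $\pi$ be the letter map that sends $a$ to $b$ and fixes all other letters. Put $\eta_h:=\pi(\gamma_{r_0+h})$. Let $q$ be the least period of $\eta$, so that $q\mid T$, and regard $\eta$ as a function on $\Z_q$. It has exactly
\[
c:=g-n
\]
letters, so $q\geq c\geq1$. Put $s_j:=r_j-r_0\in\Z_q$. For $w\in\mathbb R^{\Z_q}$ and $h\in\Z_q$, define
\[
Q_h(w):=\sum_{s\in\Z_q}w_s\,\e_{\eta_{h+s}}.
\]
We say that $w$ \emph{distinguishes} $H\subset\Z_q$ if the vectors $Q_h(w)$, $h\in H$, are distinct.

\begin{proposition}\label{prop:reduction}
Let $v\in\N^{\Z_q}$ with $v_0\geq1$, and let $t_1,\ldots,t_n\in\N$. Suppose that $w=v+\sum_jt_j\delta_{-s_j}$ distinguishes $H$. Then
\[
\pab\alpha(|w|)\geq\sum_{h\in H}f(v_{-h})+\sum_{j=1}^nf(t_j)+\beta.
\]
Here $\beta=0$ if $n=0$. If $n\geq1$, then $\beta$ is the number of $h\in H$ with $v_{s_1-h}\geq1$ and $Q_h(w)\neq Q_{s_1}(w)$.
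\end{proposition}

\begin{proof}
The \emph{phase} of a column is its residue modulo $q$, and the phase of a row is its residue minus $r_0$, modulo $q$. The phases on a $j$-edge add up to $s_j$. We construct a forest, starting with one column $\rho_s$ of phase $s$ for each $s$ with $v_s\geq1$. To give a row $i$ \emph{private columns} means to join it to $i$ new columns by $0$-edges.

\emph{(i)} For $h\in H$, put $\mu=f(v_{-h})$. If $\mu\geq2$, join $\mu-1$ new rows to $\rho_{-h}$ by $0$-edges, and give them $0,1,\ldots,\mu-2$ private columns. Together with $\rho_{-h}$, this uses $\kappa(\mu)\leq v_{-h}$ columns of phase $-h$. In all cases add an isolated row of phase $h$. Give it the same residue modulo $T$ as the rows just added, if there are any.

\emph{(ii)} For $1\leq j\leq n$, put $\mu=f(t_j)$. If $\mu\leq2$, join $\mu$ new rows to $\rho_0$ by $j$-edges, and give them $0,\ldots,\mu-1$ private columns. If $\mu\geq3$, do the same with $\mu-1$ rows and $0,\ldots,\mu-2$ private columns. In that case also add a \emph{special row}, joined by $j$-edges to one of these private columns and to one new column. Either way we add $\mu$ rows, and $\kappa(\mu)\leq t_j$ columns of phase $-s_j$.

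\emph{(iii)} For each $h$ counted by $\beta$, join a new row to $\rho_{s_1-h}$ by a $1$-edge. It has phase $h$.

Add isolated columns until exactly $w_s$ columns have phase $s$, for each $s$. Apply Lemma \ref{lem:forest}, and let $S$ be the resulting set of columns. Any path from a row to a column other than a root $\rho_s$, if it has length at least $3$, goes from some row to one of its private columns. Every nonspecial row is isolated or adjacent to its root. Hence each row reads the letter of $\gamma$ in all columns not adjacent to it, except possibly for a special row in the column $\rho_0$.

For a row $z$ of phase $h$, the vector $V(z)=\sum_{p\in S}\e_{\gamma_{z+p}}$ depends only on $z$ modulo $T$, and $\pi$ maps it to $Q_h(w)$. Put $u=\e_a-\e_b$. The rows in (i) belonging to $h$ have vectors $V(z)+iu$, $0\leq i<f(v_{-h})$. These contain none of $a_1,\ldots,a_n$, and their images under $\pi$ determine $h$.

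The nonspecial rows in (ii) and (iii) have vectors
\[
V(z)+\e_{a_j}-\e_{\gamma_{r_j}}+iu,
\]
where $j\geq1$ and $i$ is the number of private columns. Such a vector determines $j$. Its image under $\pi$ determines $Q_h(w)$, where $h$ is the phase of $z$. This separates the rows in (iii) from each other and from those in (ii). The rows in (ii) with the same $j$ have the same residue and different $i$.

Finally, the special row belonging to $j$ reads $a_j$ at least twice, and every other row reads it at most once. So all rows have distinct vectors.
\end{proof}

\section{The lower bound in the stable case}\label{sec:periodic}

\begin{theorem}\label{thm:stable}
One has $\pab\alpha(k)\geq F_g(k)$, except possibly when $n=0$, $q=g$ and $k$ is exceptional. In that case $\pab\alpha(k)\geq F_g(k)-1$.
\end{theorem}

We use Proposition \ref{prop:reduction} in the following language. The elements $h\in H$ and the indices $1\leq j\leq n$ are called \emph{groups}, and $v_{-h}$ and $t_j$ are their \emph{budgets}. The \emph{value} is the sum of $f(\text{budget})$ over all groups. After assigning budgets, we may add further units to $v$; this does not decrease the value. At the end we need $|w|=k$ and $v_0\geq1$, and $w$ must distinguish $H$.

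A \emph{transversal} is a set $H\subset\Z_q$ on which $\eta$ takes each of its letters once. It gives $c+n=g$ groups. For $k\leq2$, take a transversal containing $0$ and $w=v=k\delta_0$. The value is $k+g$, so we assume $k\geq3$ from now on.

\subsection{The case \texorpdfstring{$q=c$}{q=c}}

Take $H=\Z_q$. The coordinate of $Q_h(w)$ at the letter $\eta_i$ is $w_{i-h}$. So $w$ distinguishes $H$ unless it is invariant under a nonzero translation of $\Z_q$. If $q=1$, there is no condition, and we obtain the value $F_g(k)$. Let $q\geq2$.

If $n\geq1$, choose budgets with sum $k-1$ and value $F_g(k-1)$. Since $k-1\geq2$, we can arrange that $v_0$ and another entry of $v$ are positive. Add one unit where $w$ is largest. Then $w$ has a unique maximum, so it distinguishes $H$, and $\beta\geq1$. Thus $\pab\alpha(k)\geq F_g(k-1)+1\geq F_g(k)$.

If $n=0$, choose $w_0\geq\cdots\geq w_{g-1}$ with sum $k$ and value $F_g(k)$. A nonconstant monotone sequence is not invariant under any nonzero translation. If all $w_s$ equal $t$, use $(t+1,t,\ldots,t,t-1)$ instead. This lowers the value by at most one, and only if $t=\kappa(\mu)$ for some $\mu\geq2$. For $t=1$ there is no loss, since $f(2)+f(0)=2f(1)$. So a loss occurs only for exceptional $k$.

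\subsection{Parity and polynomials}

For the rest of the section, $q>c$. Then $g\geq c\geq2$.

If $w_0$ is the only odd entry of $w$, then $Q_h(w)\equiv\e_{\eta_h}\pmod2$. Such a $w$ distinguishes every transversal. If $w_0$ and $w_1$ are the only odd entries, then $Q_h(w)$ reduces modulo $2$ to the \emph{tag}
\[
\tau(h):=\e_{\eta_h}+\e_{\eta_{h+1}}\bmod2.
\]
Let $G$ be the directed graph on the letters of $\eta$ whose arcs are $\eta_h\to\eta_{h+1}$. It is strongly connected. It has at least $c+1$ arcs, since otherwise each letter would determine the next and $q$ would equal $c$. Loops have tag $0$. Two different arcs have the same tag only if they are opposite or are both loops.

We say that we are in the \emph{tree case} if $G$ is a tree with each edge replaced by two opposite arcs. Then $G$ has $2c-2$ arcs, so $c\geq3$.

\begin{lemma}\label{lem:tags}
\leavevmode
\begin{enumerate}
\item Outside the tree case, there is a transversal with distinct tags.
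\item In the tree case, $q$ is even. Suppose that the elements of $H$ give distinct arcs, that $w_0,w_1$ are the only odd entries of $w$, and that $\sum_s(-1)^sw_s\neq0$. Then $w$ distinguishes $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every arc lies on a directed cycle. If all directed cycles had length $2$, we would be in the tree case. So there is one of another length, possibly a loop. As in \cite[Lemma 7.7]{ZXZ}, choose one outgoing arc at each letter: along this cycle for letters on it, and along a shortest path to it for the others. No two chosen arcs are opposite, and at most one is a loop. Take one position for each chosen arc.

(2) The letters at even positions and those at odd positions form the two classes of the tree. Two elements of $H$ with the same tag give opposite arcs, so they have different parities. The total weight of $Q_h(w)$ on the first class is $\sum_{s\text{ even}}w_s$ for even $h$, and $\sum_{s\text{ odd}}w_s$ for odd $h$. These sums differ.
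\end{proof}

A \emph{certificate} for $H$ is a nonzero homogeneous polynomial $P$ in the variables $w_s$ such that $w$ distinguishes $H$ whenever $P(w)\neq0$.

\begin{lemma}\label{lem:certificate}
Any two elements of $\Z_q$ have a certificate of degree $1$. Any $r$ elements carrying distinct letters have a certificate of degree $r-1$.
\end{lemma}

\begin{proof}
If $h\neq h'$, some coordinate of $Q_h(w)-Q_{h'}(w)$ is a nonzero linear form, because $q$ is the least period. For $h_1,\ldots,h_r$ with distinct letters, take the determinant whose $i$th row consists of $1$ followed by the coordinates of $Q_{h_i}(w)$ at $\eta_{h_2},\ldots,\eta_{h_r}$. It equals $1$ at $w=\delta_0$.
\end{proof}

The next lemma is a standard nonvanishing argument; compare \cite{Alon}.

\begin{lemma}\label{lem:polynomial}
Let $P\neq0$ be a homogeneous polynomial of degree at most $L$, let $0\neq w\in\N^{\Z_q}$, and let $\lambda\in\{1,2\}$. There is $\epsilon\in\N^{\Z_q}$ with $|\epsilon|=L$ and $P(w+\lambda\epsilon)\neq0$.
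\end{lemma}

\begin{proof}
By homogeneity, $P$ does not vanish identically on the hyperplane where the coordinates sum to $|w|+\lambda L$. Substituting $\epsilon_0=L-\sum_{s\neq0}\epsilon_s$ therefore gives a nonzero polynomial in the other $\epsilon_s$. Let $\prod_s\epsilon_s^{d_s}$ be one of its monomials of maximal degree. The iterated finite difference of orders $d_s$ is a nonzero constant. So the polynomial is nonzero at some integer point with $0\leq\epsilon_s\leq d_s$. At this point $\epsilon_0\geq L-\sum_sd_s\geq0$.
\end{proof}

\subsection{The range \texorpdfstring{$k\leq4g+2$}{k<=4g+2}}

Here we must reach $\Phi_g(k)$.

Suppose first that $k$ is odd. Take a transversal containing $0$. Give the group $0$ the budget $1$ if $k\leq2g-1$, the budget $3$ if $2g+1\leq k\leq4g-1$, and the budget $5$ if $k=4g+1$. Distribute the rest among the other $g-1$ groups by Lemma \ref{lem:even}. Only $w_0$ is odd, and the value is at least $k+g$, $2g+(k-1)/2$ and $4g$, respectively.

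Now let $k\geq4$ be even. We take $0,-1\in H$ and give these two groups odd budgets. All other contributions will be even, so that $w_0,w_1$ are the only odd entries. There are three cases.

\emph{Case 1: the tree case.} The positions $0$ and $-1$ give different arcs, since there are no loops. Extend them to a set $H$ of $c+1$ positions giving distinct arcs. Distribute $k-4$ units among the other $g-1$ groups by Lemma \ref{lem:even}. Give $0,-1$ the budgets $(3,1)$ or $(1,3)$. For one of these choices $\sum_s(-1)^sw_s\neq0$, so Lemma \ref{lem:tags}(2) applies. The value is at least $5+\Phi_{g-1}(k-4)\geq\Phi_g(k)$.

In the other two cases we are outside the tree case, so there are at least $c$ tags.

\emph{Case 2: $\tau(0)=\tau(-1)$.} We have
\[
Q_0(w)-Q_{-1}(w)=\sum_sw_s\Lambda_s,\qquad\Lambda_s:=\e_{\eta_s}-\e_{\eta_{s-1}}.
\]
The $\Lambda_s$ have sum zero and are not all zero. So we can fix $s$ with $\Lambda_s\neq\Lambda_0$. Let $H$ consist of $0$, $-1$ and $c-1$ positions whose tags are distinct and different from $\tau(0)$. Include $-s$ among the latter if $\tau(-s)\neq\tau(0)$.

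Give $0$ and $-1$ the budget $1$. Distribute $k-4$ units among the other $g-1$ groups by Lemma \ref{lem:even}. If $k\leq2g$, at most $g-2$ of these budgets are nonzero; arrange that $-s$ has budget $0$ if it is one of these groups. Finally add $2\delta_0$ or $2\delta_s$, whichever makes $Q_0(w)\neq Q_{-1}(w)$. Then $w$ distinguishes $H$.

Without counting the last two units, the value is at least
\[
4+\Phi_{g-1}(k-4)=\min\{k+g-1,\ 2g+k/2,\ 4g\}.
\]
This suffices if $k\geq2g+2$. If $k\leq2g$, we need to gain one more. Let $h\in\{0,-s\}$ be such that the last two units were added at $-h$, so that $f(v_{-h})\geq3$. If $h\in H$, its contribution was at most $2$ before, and we are done. Otherwise $\tau(h)=\tau(0)$, and $Q_h(w)$ differs from at least one of $Q_0(w)$ and $Q_{-1}(w)$. Keep that one of $0,-1$ in $H$, and replace the other by $h$. This replaces a contribution $2$ by at least $3$.

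\emph{Case 3: $\tau(0)\neq\tau(-1)$.} Extend $\{0,-1\}$ to a set $H$ of $c$ positions with distinct tags. If $k\leq2g-2$, give $0$ and $-1$ the budget $1$, and give $(k-2)/2$ of the other $g-2$ groups the budget $2$. The value is $k+g$.

Let $2g\leq k\leq4g+2$. Give the other $g-2$ groups budgets in $\{2,4\}$ so that the remainder $k'$ lies in $\{4,6,8,10\}$. There are two ways of splitting $k'$ between $0$ and $-1$, with budgets in $\{1,3,5,7\}$, that differ by a transfer of two units. Since $f(t)=(t+3)/2$ for these budgets, both have value $2g+k/2-1$.

It remains to show that, for one of them, $Q_h(w)$ takes at least $c+1$ values. We can then add an element to $H$ and gain one. Suppose that $G$ has opposite arcs $x\to x'$ and $x'\to x$, at positions $y$ and $y'$. The transfer changes $Q_y(w)-Q_{y'}(w)$ by $\pm4(\e_x-\e_{x'})$. So for one of the splittings a single tag gives two vectors. Suppose instead that $G$ has no opposite arcs. If it has no loops, its at least $c+1$ arcs have distinct tags. If it has a loop, then the tag $0$ occurs together with the distinct tags of at least $c$ other arcs.

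\subsection{The range \texorpdfstring{$k\geq4g+3$}{k>=4g+3}}

Put $m=F_g(k)$. Then $m\geq4g+1$ and $K_g(m)\leq k$. Let $c_1$ be the number of letters that occur exactly once in a period of $\eta$. The number $c_2=c-c_1$ of repeated letters is positive, since $q>c$. Again there are three cases.

\emph{Case 1: $n\geq1$.} Take a transversal $H$ containing $0$, and give the $g$ groups the balanced budgets for $m-c+1$. Add one unit at $s_1-h$ for each $h\in H$. The difference $K_g(m)-K_g(m-c+1)$ consists of $c-1$ terms of \eqref{eq:K}. All are at least $2$, and the last is at least $3$. Hence at least $(2c-1)-c=c-1$ units remain. By Lemmas \ref{lem:certificate} and \ref{lem:polynomial}, we can add all remaining units so that $w$ distinguishes $H$. Then $\beta\geq c-1$, and Proposition \ref{prop:reduction} gives $\pab\alpha(k)\geq m$.

\emph{Case 2: $n=0$ and $c_1\geq2c_2$.} Let $\Sigma\subset\Z_q$ be the set of positions of the nonrepeated letters. Since $q\geq c_1+2c_2$, the average of $\sharp(\Sigma\cap(\Sigma-d))$ over $d\neq0$ is at most
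\[
\frac{c_1(c_1-1)}{c_1+2c_2-1}<c_1-c_2.
\]
The strict inequality is equivalent to $c_2(c_1-2c_2+1)>0$. So $\Sigma\cup(\Sigma-d)$ has at least $g+1$ elements for some $d\neq0$. Let $H$ consist of $0$ and $g$ nonzero elements of this set.

Give these $g+1$ groups the balanced budgets for $m$, with a largest one going to $0$. Since $m\geq3(g+1)$, the entries of $v$ lie in $\{0,\kappa(\mu),\kappa(\mu+1)\}$ for some $\mu\geq3$. These three numbers differ by at least $2$. Comparing the terms $t=g,3g,3g+1$ in \eqref{eq:K} gives $K_{g+1}(m)\leq K_g(m)-3$. Add one unit at $d$, and all other remaining units, of which there are at least two, at $0$. Then each of $w_0$ and $w_d$ differs from all other entries of $w$.

For $\sigma\in\Sigma$, the coordinate of $Q_h(w)$ at $\eta_\sigma$ is $w_{\sigma-h}$. It equals $w_0$ only for $h=\sigma$, and equals $w_d$ only for $h=\sigma-d$. Hence $w$ distinguishes $H$, and the value is at least $m$.

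\emph{Case 3: $n=0$ and $c_1<2c_2$.} Now $c_2\geq\lceil g/3\rceil$. Put
\[
j=m-4g,\qquad\theta=\min\{\lceil g/3\rceil,\lceil j/4\rceil\},\qquad N=g+\theta.
\]
Take the balanced budgets for $m$ on $N$ groups, and round each up to an even number. Let $K'_N(m)$ be their sum. We claim that
\begin{equation}\label{eq:saving}
K'_N(m)+4\theta+1\leq K_g(m).
\end{equation}
If $\theta=\lceil j/4\rceil$, then $3N\leq m\leq4N$. All budgets are $2$ or $4$, and
\[
K'_N(m)+4\theta+1=2m-4N+4\theta+1=4g+2j+1\leq4g+3j\leq K_g(m).
\]
Otherwise $N\geq4g/3$ and $m>4N$. The same computation proves \eqref{eq:saving} with $4N$ in place of $m$. Let $t\geq4N$ and $\mu=\lfloor t/N\rfloor$. Passing from $t$ to $t+1$ increases $K'_N$ by at most $\mu$. It increases $K_g$ by at least $\mu$, since $t\geq4\mu g/3\geq(\mu+1)g$. This proves the claim.

We will choose a set $H$ of size $N$ and give it these even budgets. Add $\delta_0$ if $k$ is odd, and $\delta_0+\delta_1$ if $k$ is even. The number of remaining units is even, say $2L$, and \eqref{eq:saving} gives $L\geq2\theta$. We add these units by Lemma \ref{lem:polynomial} with $\lambda=2$, which preserves all parities. It thus suffices to find $H$ and a nonzero homogeneous polynomial of degree at most $2\theta$ whose nonvanishing separates the elements of $H$ not already separated modulo $2$.

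If $k$ is odd, take a transversal together with second occurrences of $\theta$ repeated letters. Use the product of the $\theta$ linear certificates for the pairs with equal letters.

If $k$ is even and we are in the tree case, then $N\leq c+\lceil c/3\rceil\leq2c-2$. Take $N$ positions giving distinct arcs, and use the linear form in Lemma \ref{lem:tags}(2).

In the remaining situation, start from a transversal with distinct tags. Add second occurrences of $\theta$ repeated letters, which we call \emph{new} positions. If the transversal position of such a letter gives a loop, choose the new position so that it does not. This is possible because $\eta$ is not constant. The positions in $H$ with tag $0$ then carry distinct letters, and at most one of them is not new. By Lemma \ref{lem:certificate}, they have a certificate whose degree is at most the number of new ones.

A nonzero tag involves only two letters, so it belongs to at most one old position and at most two new ones. Multiplying the linear certificates for all pairs with this tag gives degree at most $1$ if there is one new position, and at most $3$ if there are two. The product over all tags has degree at most $2\theta$.

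This completes the proof of Theorem \ref{thm:stable}. \qed

\section{The exact minimum and the extremal words}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:exact}}

The lower bound follows from Proposition \ref{prop:linear} and Theorem \ref{thm:stable}.

For the upper bound, let $\alpha$ be a separated $g$-interleaving of an Abelian pattern Sturmian word $x$. Then $\alpha\in\mathcal A_\ell$. Let $S$ be a $k$-pattern with $k_r$ elements in the class $r\in\Z_g$. The rows in a fixed class modulo $g$ read $x$ in the columns of one class $r$, and read fixed letters elsewhere. So they give at most $f(k_r)$ vectors. As in \cite[Lemma 4.1]{ZXZ}, it follows that
\[
p_\alpha^{\mathrm{ab}}(S)\leq\sum_rf(k_r)\leq F_g(k).
\]

Let $k=g\kappa(\mu)$ be exceptional, so that $F_g(k)=g\mu$. Suppose that $p_\alpha^{\mathrm{ab}}(S)=g\mu$. Then $\sum_rf(k_r)=g\mu$, and different classes of rows have no vector in common. Since $\mu\geq3$, we have
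\[
\kappa(\nu)\geq\kappa(\mu)+(\mu-\tfrac32)(\nu-\mu)\qquad(\nu\geq1),
\]
with equality only for $\nu=\mu$. Summing this over $\nu=f(k_r)$, and using $k_r\geq\kappa(f(k_r))$, gives $k_r=\kappa(\mu)$ for all $r$. But then a long constant factor of $x$ produces the same vector in each of the $g\geq2$ classes of rows, a contradiction. Hence $\pab\alpha(k)\leq F_g(k)-1$. \qed

\subsection{Proof of Theorem \ref{thm:extremal}}

We have just shown that the stated interleavings are extremal. For $\ell=2$ the converse holds by definition. Let $g\geq2$, and suppose that $\pab\alpha=\Lab\ell$.

Since $\pab\alpha(2g)<F_g(2g)$, Proposition \ref{prop:linear} and Theorem \ref{thm:stable} show that we are in the stable case with $n=0$ and $q=g$. Thus $\A=\A_\gamma\cup\{a\}$, and $\pi(\gamma)$ has period $g$ and $g$ distinct letters.

Let $d>0$ be the distance between two occurrences of $a$ in the class $r_0$ modulo $T$. The pattern $\{0,d\}$ gives the vector $2\e_a$, the vectors $2\e_y$ for $y\in\A_\gamma$, and the vector $\e_a+\e_b$. The last one comes from a defect preceded by a long interval missing $D$. These are $\ell+1=\Lab\ell(2)$ vectors, so there are no others. Hence $\pi(\alpha)$ has period $d$. It agrees with the $d$-periodic word $\pi(\gamma)$ on an interval of length $d$, and therefore on all of $\N$. So $\alpha$ is a separated $g$-interleaving of a word $x$ over $\{a,b\}$, and $x$ is aperiodic.

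Suppose that $x$ is not Abelian pattern Sturmian. By Theorem \ref{thm:ZXZ}(2), there is $k'$ with $\pab x(k')\geq\mu:=f(k')+1$. Note that $k'<\kappa(\mu)$. Choose a $k'$-pattern $P_0$ with at least $\mu$ vectors for $x$, and a $\kappa(\mu)$-pattern $P$ with at least $\mu$ vectors for the aperiodic word $\mathsf Tx$. Put
\[
S=gP_0\cup\bigcup_{r=1}^{g-1}(gP+r).
\]
One class of rows modulo $g$ reads all $P_0$-factors of $x$. Each other class reads all $P$-factors of $\mathsf Tx$. So every class gives at least $\mu$ vectors. After applying $\pi$, the row $z$ reads the letter $\pi(\alpha_z)$ exactly $k'$ times, and each other letter $\kappa(\mu)$ times. Hence different classes give different vectors, and $p_\alpha^{\mathrm{ab}}(S)\geq g\mu$. On the other hand, $\sharp S<g\kappa(\mu)=K_g(g\mu)$, so $F_g(\sharp S)<g\mu$. This contradicts extremality. \qed

\subsection{Proof of Theorem \ref{thm:consequences}}

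For $g=1$, part (1) is contained in Theorem \ref{thm:ZXZ}(2). Let $g\geq2$. We may assume $m>g$. Each term of \eqref{eq:K} with $N=g$ is at most $t/g$, so
\[
K_g(m)\leq\frac1g\left(\binom m2-\binom g2\right)<k.
\]
Thus $F_g(k-1)\geq m$. At an exceptional $k$ we have $F_g(k-1)=F_g(k)-1$. Hence $\Lab\ell(k)\geq F_g(k-1)$ for every $k$, which proves (1).

For (2), note that $F_g(k)=k+g$ exactly when $k\leq2g$, and that $2g$ is the first exceptional value if $g\geq2$. \qed

\begin{remark}
For $m\geq2g$ with remainder $j$ modulo $g$, one has
\[
K_g(m)=\frac{(m-3g/2)^2}{2g}+\frac{7g}8+\frac{j(g-j)}{2g}.
\]
Theorem \ref{thm:exact} gives $K_g(m)\leq k\leq K_g(m+1)$ for $m=\Lab\ell(k)$. So all limit points of $\Lab\ell(k)-\sqrt{2(\ell-1)k}$ lie in $[\frac32(\ell-1)-1,\frac32(\ell-1)]$.
\end{remark}

\begin{remark}
Letters occurring finitely often can be included. Among aperiodic words with $\ell$ letters occurring infinitely often and $j$ further letters, the minimum complexity is $\Lab\ell(k)+j$. Indeed, take an optimal pattern for a tail in $\mathcal A_\ell$, translated so as to contain $0$. The rows at the last occurrences of the $j$ further letters give $j$ new vectors, which are distinct. Conversely, prefixing $j$ new letters to an extremal word adds at most $j$ vectors.
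\end{remark}

For $\ell\geq3$, our extremal words have nonconstant periodic images under letter maps. Excluding such words, as in \cite{KWZ2015}, leads to a problem that we do not settle here.

\begin{question}
Let $\ell\geq3$. What is the exact minimum of $\pab\alpha(k)$ over the words $\alpha\in\mathcal A_\ell$ whose images under all surjections $\A\to\{0,1\}$ are aperiodic?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, Combin. Probab. Comput. \textbf{8} (1999) 7--29.

\bibitem{BY} I. Ben Yaacov, Model theoretic stability and definability of types, after A. Grothendieck, Bull. Symb. Log. \textbf{20} (2014) 491--496.

\bibitem{Gro} A. Grothendieck, Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux, Amer. J. Math. \textbf{74} (1952) 168--186.

\bibitem{KWZ2015} T. Kamae, S. Widmer, L. Q. Zamboni, Abelian maximal pattern complexity of words, Ergodic Theory Dynam. Systems \textbf{35} (2015) 142--151.

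\bibitem{KZ2002} T. Kamae, L. Q. Zamboni, Sequence entropy and the maximal pattern complexity of infinite words, Ergodic Theory Dynam. Systems \textbf{22} (2002) 1191--1199.

\bibitem{LPS} A. N. Le, R. Pavlov, C. Schlortt, On subshifts with low maximal pattern complexity, Trans. Amer. Math. Soc., to appear; arXiv:2508.13420.

\bibitem{MH1940} M. Morse, G. A. Hedlund, Symbolic dynamics II. Sturmian trajectories, Amer. J. Math. \textbf{62} (1940) 1--42.

\bibitem{Schlortt} C. Schlortt, On the structure of sequences with minimal maximal pattern complexity, Ergodic Theory Dynam. Systems \textbf{46} (2026) 2131--2148.

\bibitem{ZXZ} Q. Zeng, Y. Xue, C. Zeng, Abelian maximal pattern complexity and extremal words, arXiv:2609.28059 (2026).

\end{thebibliography}
\end{document}
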